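\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{Points in Convex Position in Sets of Polynomial Spread}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The spread of a finite point set is its diameter divided by its smallest distance. Let $\gamma_d(n,\tau)$ be the number of points in convex position that can be guaranteed in an $n$-point set in general position in $\RR^d$ with spread at most $n^\tau$. Its growth rate was known in the densest case $\tau=1/d$. We determine the exponent for all $1/d<\tau\le 1$ in two and three dimensions. In the plane it is $\frac23(1-\tau)$. In $3$-space it is $\frac34(1-\tau)$ for $\tau\le\frac37$, then $1-\frac43\tau$ for $\frac37\le\tau\le\frac12$, and $\frac23(1-\tau)$ for $\tau\ge\frac12$. This improves lower bounds of Valtr and of Dumitrescu and T\'oth throughout these ranges, and answers two questions of the latter authors. Our upper bound holds in every dimension.
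\end{abstract}

\section{Introduction}\label{sec:intro}

A finite set in $\RR^d$ is in \emph{general position} if all its subsets of size at most $d+1$ are affinely independent. It is in \emph{convex position} if all its points are vertices of its convex hull. Among $n$ points in general position in the plane one can always find $(1-o(1))\log n$ in convex position, and in general no more~\cite{ES35,ES60,Suk17}. In higher dimensions the guarantee is $\omega(\log n)$~\cite{PZ22}, but still only polylogarithmic~\cite{KV03}.

Much larger subsets exist if the points are evenly distributed. The \emph{spread} $\Delta(P)$ of a set $P$ is the largest distance in $P$ divided by the smallest one. It is $\Omega(n^{1/d})$ when $|P|=n$. Alon, Katchalski, and Pulleyblank~\cite{AKP89} began the study of sets with $\Delta(P)=O(n^{1/d})$. For such sets the guaranteed size of a subset in convex position is $\Theta(n^{(d-1)/(d+1)})$. This is due to Valtr~\cite{Va92} for $d=2$, to Dumitrescu and T\'oth~\cite{DT22} for $d=3$, and independently to Bukh and Dong~\cite{BD25} for all $d$.

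For a fixed $\tau>1/d$ and large $n$, let $\gamma_d(n,\tau)$ be the largest $k$ such that every $n$-point set $P\subset\RR^d$ in general position with $\Delta(P)\le n^\tau$ has $k$ points in convex position. The following lower bounds were known.

\begin{theorem}[Valtr~\cite{Va92}; Dumitrescu and T\'oth~\cite{DT22}]\label{thm:old}
We have $\gamma_2(n,\tau)=\Omega(n^{1-4\tau/3})$ for $\tau<\frac34$, and $\gamma_3(n,\tau)=\Omega(n^{1-3\tau/2})$ for $\tau<\frac23$.
\end{theorem}

As reported in~\cite{DT22}, Valtr's thesis announces without proof that $\gamma_2(n,\tau)$ grows at least like a power of $n$ for each $\tau<1$. Questions~3 and~4 of~\cite{DT22} ask, for $d=2$ and $d=3$, for upper bounds when $1/d<\tau<1$ and for lower bounds beyond the ranges of Theorem~\ref{thm:old}.

\head{Our Results.} We answer both questions by finding the exact exponents.

\begin{theorem}\label{thm:main}
For $\frac12<\tau\le1$ we have $\gamma_2(n,\tau)=n^{\frac23(1-\tau)+o(1)}$. Moreover,
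\[
\gamma_3(n,\tau)=
\begin{cases}
n^{\frac34(1-\tau)+o(1)} & \text{if } \frac13<\tau\le\frac37,\\[2pt]
n^{1-\frac43\tau+o(1)} & \text{if } \frac37\le\tau\le\frac12,\\[2pt]
n^{\frac23(1-\tau)+o(1)} & \text{if } \frac12\le\tau\le1.
\end{cases}
\]
\end{theorem}

These exponents exceed those of Theorem~\ref{thm:old} for every $\tau>1/d$. Theorem~\ref{thm:main} follows from the next three results, by taking $D=n^\tau$ in the first two and $j\in\{2,3\}$ in the third. The two lower bounds do not need general position.

\begin{theorem}\label{thm:plane}
There is an absolute constant $c>0$ such that every set of $n$ points in the plane with spread at most $D$ contains at least $c\,(n/D)^{2/3}$ points in convex position.
\end{theorem}

\begin{theorem}\label{thm:space}
Let $\eps>0$ and let $D$ be sufficiently large in terms of $\eps$. Every set of $n$ points in $\RR^3$ with spread at most $D$ contains a subset in convex position of size at least
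\[
D^{-\eps}\min\Big\{(n/D)^{3/4},\ \max\big\{(n/D)^{2/3},\ nD^{-4/3}\big\}\Big\}.
\]
\end{theorem}

\begin{theorem}\label{thm:upper}
Let $d\ge2$, $1/d<\tau\le1$, and $1\le j\le d$. Then $\gamma_d(n,\tau)\le n^{e_j(\tau)+o(1)}$, where
\[
e_j(\tau)=\max\Big\{\frac{j}{j+1}(1-\tau),\ 1-\frac{2j}{j+1}\,\tau\Big\}.
\]
\end{theorem}

We do not prove a matching lower bound for $d\ge4$; see Section~\ref{sec:conclusion}.

The lower bounds in~\cite{Va92,DT22,BD25} come from the caps of a randomly placed ball. For a sparse set, a ball spends most of its curvature where there are no points, and our proofs instead bend the convex surface where the points are. In the plane we combine a labeling in the style of the Erd\H{o}s--Szekeres cup argument~\cite{ES35} with a count of close pairs like Valtr's. In $3$-space we distribute the curvature by optimal transport, one scale at a time. That proof also uses Macbeath regions and cap coverings~\cite{ELR70,BL88}, centered sections~\cite{Ca92}, and averaging over slopes as in Marstrand's slicing theorem~\cite{Ma54}.

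For the upper bound we place small grids at the points of a discrete ``Venetian blind'', a device from geometric measure theory (see~\cite{Fa86}). General position is then reached by a hierarchical perturbation, an idea that goes back to Horton~\cite{Hor83} and is developed in~\cite{Va92,KV03,CL21,DT22,BD25}. A related result is the realization of the Erd\H{o}s--Szekeres construction on a grid of size $O(n^2\log^3n)$~\cite{DFH18}.

\head{Definitions and notations.} For any finite set $P$, let $g(P)$ be the maximum size of a subset in convex position. Write $[M]=\{1,\dots,M\}$. Logarithms are binary, and a \emph{dyadic} number is an integer power of $2$. The unit disk is $\BB$, and $|K|$ is the area of a planar body $K$. If $K$ is convex and symmetric about the origin, then $\|\cdot\|_K$ is its norm and $K^\circ$ is its polar. Two such bodies are \emph{comparable} if each lies in an $O(1)$-dilate of the other. For $X=x_0+K$ we write $cX=x_0+cK$, and for an affine function $\psi$ we write $\|\psi\|_X=\max_X|\psi|$. Note that
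\[
\nabla\psi\in\|\psi\|_X K^\circ,\qquad \|\psi\|_{cX}\le c\|\psi\|_X\quad(c\ge1).
\]

\section{Preliminaries}\label{sec:prelim}

We use two published results.

\begin{theorem}[Andrews~\cite{And63}]\label{thm:andrews}
A lattice polytope of volume $V>0$ in $\RR^j$, $j\ge2$, has $O_j(V^{(j-1)/(j+1)})$ vertices.
\end{theorem}

Consequently, for all $j\ge1$,
\begin{equation}\label{eq:grid}
g([M]^j)=O_j\big(M^{j(j-1)/(j+1)}\big).
\end{equation}
Indeed, a lower-dimensional subset in convex position can be made full-dimensional by adding apexes.

\begin{theorem}[see Aurenhammer, Hoffmann, and Aronov~\cite{AHA98}]\label{thm:transport}
Let $x_1,\dots,x_N\in\RR^2$ be distinct, and let $m_1,\dots,m_N>0$ have sum $1$. There are reals $c_1,\dots,c_N$ such that, for each $i$, the set
\[
U_i=\{u\in[-\tfrac12,\tfrac12]^2: u\cdot x_i-c_i\ge u\cdot x_j-c_j\text{ for all }j\}
\]
has area $m_i$.
\end{theorem}

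The next lemma is used in Section~\ref{sec:space}. It gives affine functions that fit together like the faces of a convex function, with small faces wherever a given measure is heavy.

\begin{lemma}\label{lem:potential}
Let $X=x_0+K$ be an ellipse with center $x_0$, and let $\sigma$ be a finitely supported measure of total mass $m$ on $\RR^2$. There are origin-symmetric convex bodies $M_\delta(x)$, for $x\in X$ and $0<\delta\le1$, with the following properties.
\begin{enumerate}[\rm(a)]
\item $\frac\delta4K\subset M_\delta(x)\subset\sqrt\delta K$, and $M_{\delta/2}(x)\subset M_\delta(x)\subset2M_{\delta/2}(x)$.
\item $\sigma(x+\frac12M_\delta(x))=O(m\delta^2|K|/|M_\delta(x)|)$.
\item For each $\delta$ there is a finite set $Z_\delta\subset X$ such that every $x\in X$ lies in $z+\frac14M_\delta(z)$ for some $z\in Z_\delta$ with $M_\delta(z)$ comparable to $M_\delta(x)$.
\item $Z_\delta$ splits into $O(\log(2/\delta))$ classes, and there are affine functions $\ell_z$, $z\in Z_\delta$, with $\|\ell_z\|_X\le1$, such that for distinct $z,z'$ in one class and all $x\in z'+\frac12M_\delta(z')$,
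\[
\ell_{z'}(x)-\ell_z(x)\ge c\,\delta\big(1+\|x-z\|_{M_\delta(z)}\big).
\]
Here $c>0$ is absolute. In particular, the sets $z+\frac12M_\delta(z)$ in one class are disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
By affine invariance, assume $X=\BB$. Apply Theorem~\ref{thm:transport} to the atoms of $\sigma/m$, and put
\[
f_0(x)=\max_{u\in[-1/2,1/2]^2}\Big(u\cdot x-\max_j(u\cdot x_j-c_j)\Big).
\]
(If $m=0$, put $f_0=0$.) This function is convex and $1$-Lipschitz, and every $u\in U_i$ is a subgradient at $x_i$. Let $f(x)=f_0(x)-f_0(0)+|x|^2/2$, and for all $x\in\RR^2$ define
\[
M_\delta(x)=\{v: f(x+v)+f(x-v)-2f(x)\le\delta\}.
\]
The second difference here is an even convex function of $v$ between $|v|^2$ and $|v|^2+2|v|$. This gives (a). From now on fix $\delta$ and omit it from $M_\delta$.

(b) Let $u_0$ be a subgradient of $f_0$ at $x$. Then $0\le f_0(x+v)-f_0(x)-u_0\cdot v\le\delta$ on $M(x)$. So all subgradients of $f_0$ on $x+\frac12M(x)$ lie in $u_0+2\delta M(x)^\circ$. This set has area $O(\delta^2/|M(x)|)$, and it contains $U_i$ for each $x_i\in x+\frac12M(x)$.

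(c) For $z\in\RR^2$, choose an affine function $\ell_z$ with $\ell_z(z)=f(z)$ that minimizes $\int(\ell_z+\delta-f)_+$. A minimum exists, since the integral is finite and tends to infinity with the slope. Put $f_z=f-\ell_z$. Differentiation in the slope shows that $z$ is the centroid of the convex set $S=\{f_z\le\delta\}$. Hence $z+v\in S$ implies $z-v/2\in S$.

Since $f_z(z)=0$, convexity now gives $f_z\ge-2\delta$ on $S$, and so everywhere. It follows that $f_z\le3\delta$ on $z+M(z)$. Also, $z+v\in S$ implies $z\pm v/2\in S$, whence $v\in4M(z)$. Using convexity along rays from $z$, we obtain
\begin{equation}\label{eq:section}
|f_z|\le3\delta\ \text{ on }z+M(z),\qquad f_z(x)\ge\delta\big(\tfrac14\|x-z\|_{M(z)}-3\big)\ \text{ for all }x.
\end{equation}
If $f_z(x)\le20\delta$ and $v\in M(x)$, then $f_z(x+v)\le\delta+2f_z(x)-f_z(x-v)\le43\delta$. Thus
\begin{equation}\label{eq:engulf}
f_z(x)\le20\delta\quad\Longrightarrow\quad x+M(x)\subset z+O(1)M(z).
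\end{equation}
If $x\in z+\frac12M(z)$ and $v\in\frac12M(z)$, the second difference of $f$ at $x$ along $v$ is at most $12\delta$ by~\eqref{eq:section}. Together with~\eqref{eq:engulf}, this shows that $M(x)$ is comparable to $M(z)$ whenever $x\in z+\frac12M(z)$.

Let $Z_\delta\subset\BB$ be maximal such that the sets $z+c_0M(z)$ are disjoint, where $c_0$ is a small absolute constant. For $x\in\BB$, the set $x+c_0M(x)$ meets some $z+c_0M(z)$. Then $M(x)$ and $M(z)$ are comparable, and $x\in z+O(c_0)M(z)\subset z+\frac14M(z)$.

(d) Sort $Z_\delta$ into $O(\log(2/\delta))$ groups by the dyadic order of $|M(z)|$. Within a group, draw an arc from $z$ to $z'\ne z$ if $f_z(x)\le20\delta$ for some $x\in z'+\frac12M(z')$. In that case $z'+M(z')\subset z+O(1)M(z)$ by~\eqref{eq:engulf}. Comparing areas shows that all outdegrees are $O(1)$, so each group splits into $O(1)$ classes without arcs. For $z,z'$ and $x$ as in (d), \eqref{eq:section} and $f_z(x)>20\delta$ give
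\[
\ell_{z'}(x)-\ell_z(x)\ge f_z(x)-3\delta\ge\delta\big(5+\tfrac18\|x-z\|_{M(z)}\big).
\]
Finally, $|f_z|\le3\delta$ on $z+\frac\delta4\BB$, and $f$ is $O(1)$-Lipschitz on $2\BB$. Hence $\|\ell_z\|_\BB=O(1)$, and it remains to divide all the $\ell_z$ by a constant.
\end{proof}

\section{Lower bound in the plane: Proof of Theorem~\ref{thm:plane}}\label{sec:plane}

Scale $P$ so that its distances lie in $[1,D]$, and let $k=g(P)$. We show that $n=O(Dk^{3/2})$. For $p=(x_p,y_p)$ and a slope $u\in\RR$, write $y_u(p)=y_p-ux_p$.

A \emph{chain} is a sequence $(p_1,u_1),\dots,(p_r,u_r)$ with $p_i\in P$ and $u_1<\dots<u_r$, such that $y_{u_i}(p_i)<y_{u_i}(p_j)$ for all $i\ne j$. Its points are in convex position. Let $m(p,u)$ be the maximum length of a chain with $p_r=p$ and $u_r\le u$. This is a nondecreasing function of $u$ with values in $[k]$.

\begin{lemma}\label{lem:cross}
If $u<u'$, $y_u(p)<y_u(q)$, and $y_{u'}(q)<y_{u'}(p)$, then $m(q,u')>m(p,u)$.
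\end{lemma}
\begin{proof}
We append $(q,u')$ to a chain with $p_r=p$ and $u_r\le u$. The difference $y_v(q)-y_v(p)$ is affine in $v$, so it is positive for all $v\le u$. Thus $y_{u_i}(p_i)\le y_{u_i}(p)<y_{u_i}(q)$ for all $i$. For $i<r$, the difference $y_v(p_i)-y_v(p)$ is negative at $u_i$ and positive at $u_r$, hence positive at $u'$. Thus $y_{u'}(q)<y_{u'}(p)\le y_{u'}(p_i)$ for all $i$.
\end{proof}

Let $\phi=1/(8k)$ and $h=c_0/\sqrt k$, for a small constant $c_0\le\frac14$. For $u\in[0,1]$, call $p$ \emph{steady} if $m(p,u-\phi)=m(p,u+\phi)$. Call $p$ \emph{crowded} if some $q\in P\setminus\{p\}$ satisfies
\[
|y_u(q)-y_u(p)|\le h\quad\text{and}\quad|x_q-x_p|\le h/\phi.
\]

Fix $p$. It fails to be steady for a set of slopes of measure at most $2\phi k=\frac14$. If $q$ makes $p$ crowded, then $1\le|q-p|\le2|x_q-x_p|+h$. This gives $|q-p|\le3|x_q-x_p|\le3h/\phi$, and $q$ does so for a set of slopes of measure at most $6h/|q-p|$. As the points are $1$-separated, the sum of $1/|q-p|$ over all $q$ within distance $r$ of $p$ is $O(r)$. So $p$ is crowded for a set of slopes of measure $O(h^2/\phi)=O(c_0^2)\le\frac14$.

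By averaging, there is $u\in[0,1]$ for which at least $n/2$ points are steady and not crowded. Let $p,q$ be two of them with $m(p,u)=m(q,u)$. By Lemma~\ref{lem:cross}, the difference $y_v(q)-y_v(p)$ does not take opposite signs at $v=u\pm\phi$. Hence $|y_u(q)-y_u(p)|\ge\phi|x_q-x_p|$. Since $p$ is not crowded, this forces $|y_u(q)-y_u(p)|>h$. The values of $y_u$ lie in an interval of length $2D$, and therefore
\[
n/2\le k\,(2D/h+1)=O(Dk^{3/2}).\tag*{$\square$}
\]

\section{Lower bound in 3-space: Proof of Theorem~\ref{thm:space}}\label{sec:space}

We start with one thin box and repeatedly replace a box by smaller ones that are in convex position with respect to each other. Lemma~\ref{lem:potential} chooses their shapes, and a random affine function chooses their heights and slopes. At the end we take one point from each nonempty box.

The main difficulty is that the shape of a box depends on its slope, so a box might be aligned with unusually many points. We show that the shape is insensitive to small changes of slope (Lemma~\ref{lem:stable}). This lets us bound the number of points in a box by averaging over slopes (Lemmas~\ref{lem:slab} and~\ref{lem:count}).

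\head{Parameters.} Fix an integer $R\ge20$, and let $D$ be large in terms of $R$. We prove the theorem with $D^{-O(1/R)}$ in place of $D^{-\eps}$. Let $\kappa$ and $\eta$ be the largest dyadic numbers not exceeding $D^{1/R^5}$ and $D^{-11/R}$, respectively, and put
\[
\lambda=\kappa^{R^2},\qquad\Lambda=\lambda^{2R+3},\qquad L=\log^2D.
\]
Note that $\kappa^{O(R^4)}=D^{O(1/R)}$. In this section $O(\cdot)$ hides absolute constants. The notation $\tO(\cdot)$ hides a factor $(\log D)^{c(R)}$, which is smaller than any fixed positive power of $\kappa$.

\head{Regularization.} Scale and translate so that $P\subset[0,D]^3$ is $1$-separated. Consider the nested grids of half-open cubes of side $r=\kappa^i$, $i\in\ZZ$. Go through the sides $1\le r\le\kappa D$ in increasing order. At each side, sort the cubes by the dyadic order of their number of points, and keep only the class containing the most points. This loses a factor $\tO(1)$. Afterwards every nonempty cube of side $r$ has between $n_r/2$ and $n_r$ points, where $n_r$ is the maximum.

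Let $D_0\in[1,\kappa D]$ be a side maximizing $n_r/r$. Replace $P$ by its part in a fullest cube of side $D_0$, and move the origin to the center of that cube. For $r>D_0$ reset $n_r=|P|$. With $\rho=|P|/D_0$, we have
\[
\max\{1,\,n/(\kappa^2D)\}\le\rho=O(D_0^2),\qquad n_r\le\rho r\quad(r\ge1).
\]
Let $h_*$ be the largest dyadic number not exceeding $\min\{\rho^{-1/4},\max\{\rho^{-1/3},D^{-1/3}\}\}$. Then $1/D\le h_*\le1$ and $1/h_*\le2\rho$. It suffices to prove that
\begin{equation}\label{eq:goal}
g(P)\ge\rho h_*D^{-O(1/R)}.
\end{equation}
We may assume $\eta D_0\ge h_*$, since otherwise $\rho=D^{O(1/R)}$ and~\eqref{eq:goal} is trivial.

For $H\ge h_*$ let $e(H)=\max\{n_r/r: r=\kappa^i,\ h_*\le r\le\kappa H\}$. Then
\begin{equation}\label{eq:e}
e(H)\le2\rho,\qquad e(H)=O(1/h_*+\kappa^2H^2).
\end{equation}
Moreover, a ball of radius $3s$ with $h_*\le s\le H$ contains $O(\kappa s\,e(H))$ points of $P$.

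Write points as $q=(x_q,y_q)\in\RR^2\times\RR$, and let $y_u(q)=y_q-u\cdot x_q$ for a slope $u\in\RR^2$. A \emph{pair} $(p,u)\in P\times\BB$ determines the plane $\ell_{p,u}(x)=y_p+u\cdot(x-x_p)$. For $Y\subset\RR^2$ let
\[
N(p,u,Y,H)=\#\{q\in P: x_q\in Y,\ |y_u(q)-y_u(p)|\le H\}.
\]

\head{Cells and boxes.} A direction $\omega$ is an angle modulo $\pi$. For $A\ge1$, let $T(A,\omega)$ be the centered ellipse with semiaxis $A$ in direction $\omega$ and the other semiaxis $1$. Let $E(A,\omega)$ be its polar, which shrinks as $A$ grows. We have
\[
T(A,\omega')\subset(1+A|\omega-\omega'|)\,T(A,\omega),
\]
and the same holds for $E$. Comparable ellipses have aspect ratios $A$ within a constant factor, and their directions differ by $O(1/A)$. For dyadic $A$, let $[\omega]_A$ be a nearest multiple of $\pi/A$.

A \emph{shape} is an ellipse $K=aT(A,\omega)$ with $a,A$ dyadic and $\omega=[\omega]_A$. Every symmetric convex body is comparable to a shape. For each shape fix a linear map taking $\BB$ to $K$. A \emph{cell} is an ellipse $X=x_0+K$, where $x_0$ lies in the image of $\ZZ^2$. The cells of one shape cover the plane, and their constant dilates have bounded overlap.

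A \emph{box} is a triple $B=(X,\ell,h)$, where $X$ is a cell, $\ell$ is an affine function, $h$ is dyadic, and
\[
h_*\le h\le D,\qquad h\le\eta a,\qquad b:=aA\le D_0.
\]
Let $\mu(h,A)$ be the largest dyadic number not exceeding $\kappa^{-R^4}(h/D)^{3/R}A^{-1/R}$. We associate with $B$ the numbers
\[
\nu=h^2/|K|,\qquad\theta=\mu(h,A)\,a.
\]
Since $A\le D^3$, we have $\kappa\eta\le\mu(h,A)\le\kappa^{-R^4}$. In particular, $\theta\ge\kappa h$. We say that
\begin{itemize}
\item a pair $(p,u)$ is \emph{in $B$} if $x_p\in X$ and $\|\ell_{p,u}-\ell\|_X\le h$;
\item a pair $(p,u)$ is \emph{in $B^+$} if $x_p\in5X$ and $\|\ell_{p,u}-\ell\|_X\le5h$;
\item a point $q\in P$ is \emph{near $B$} if $x_q\in5X$ and $|y_q-\ell(x_q)|\le100\theta$.
\end{itemize}

\head{States.} For each $(X,h)$ fix a maximal set of affine functions that is $\theta$-separated in $\|\cdot\|_X$. A \emph{state} is a triple $(X,h,\bar\ell)$ with $\bar\ell$ in this set. Assign to each box a state with the same $X,h$ and with $\|\ell-\bar\ell\|_X\le\theta$.

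For each state, let $\sigma$ have a unit mass at $x_q$ for every $q\in P$ with $x_q\in5X$ and $|y_q-\bar\ell(x_q)|\le20\theta$. Apply Lemma~\ref{lem:potential} to $X$ and $\sigma$. For each dyadic $\delta\in[1/\lambda,1]$ and each $z\in Z_\delta$, fix a shape $K'=a'T(A',\omega')$ comparable to $M_\delta(z)/\log D$. All these data depend only on the state. Call $(\delta,z)$ \emph{admissible} if one of the following holds:
\begin{enumerate}[(i)]
\item $\delta\le\kappa^{1-R}$, $A'\le A$, and $|\omega'-\omega|\le L/A'$;
\item $\delta=1/\lambda$ and $|\omega'-\omega|\le\kappa^{R+1}/A$.
\end{enumerate}

\begin{lemma}\label{lem:admissible}
Every $x\in X$ lies in $z+\frac14M_\delta(z)$ for some admissible $(\delta,z)$.
\end{lemma}
\begin{proof}
For dyadic $\delta\in[1/\lambda,1]$, let $A_\delta$ and $\omega_\delta$ be the aspect ratio and the direction of a shape comparable to $M_\delta(x)$. For $\delta=1$ use $K$. By Lemma~\ref{lem:potential}(a), consecutive shapes are comparable and $A_\delta=\Omega(\delta A)$. Let $\delta^*$ minimize $A_\delta$. Then every $\omega_\delta$ is within $O(\log D)/A_{\delta^*}$ of $\omega$.

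If $A_{\delta^*}\le A/\kappa^R$, then $\delta^*=O(\kappa^{-R})$, and Lemma~\ref{lem:potential}(c) with $\delta=\delta^*$ gives a point $z$ satisfying (i). Otherwise, Lemma~\ref{lem:potential}(c) with $\delta=1/\lambda$ gives a point $z$ satisfying (ii).
\end{proof}

\head{Children.} A \emph{root} is a box $(D_0\BB,\ell,\eta D_0)$ with $|\nabla\ell|\le1$. It has generation $0$. From now on we consider only roots and their descendants, defined as follows. Put $\rho_t=\kappa^{8t+4}\rho/\eta^2$. A box is \emph{final} if $h<\lambda\kappa h_*$, and it then has no children. Let $B$ be a box of generation $t$ that is not final.

\emph{Split.} Suppose $e(\theta/\kappa^2)\le\rho_t\nu/\Lambda$. The children of $B$ are the boxes
\[
B'=(X',\ \ell+h\ell_z+\psi,\ \delta h/\kappa).
\]
Here $(\delta,z)$ is admissible for the state of $B$, the cell $X'$ has shape $K'$ and meets $z+\frac14M_\delta(z)$, and $\psi$ is affine with $\|\psi\|_X\le3h$. Note that $16X'\subset z+\frac12M_\delta(z)$ and $K'\subset\sqrt\delta K$.

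\emph{Zoom.} Otherwise, fix a side $r\in[h_*,\theta/\kappa]$ with $n_r/r>\rho_t\nu/\Lambda$, and let
\[
\zeta=\max\{r/a,\ \kappa h_*/h\}\le1/\lambda.
\]
The children of $B$ are the boxes $B'=(X',\ell',\zeta h/\kappa)$, where $X'$ has shape $K'=\zeta K$ and meets $X$, and $\|\ell'-\ell\|_X\le h$.

Primes will denote the parameters of a child. The definitions and Lemma~\ref{lem:potential}(a) give, in both cases,
\begin{equation}\label{eq:child}
\begin{gathered}
5X'\subset2X,\qquad\|\ell'-\ell\|_X\le4h,\qquad h_*\le h'\le h/\kappa^R,\\
h'K\subset\kappa^{-1/2}hK',\qquad b'^2/h'\le\kappa b^2/h,\qquad\theta'\le\theta/\kappa^3.
\end{gathered}
\end{equation}
For the last inequality in a split, use $a'\le\sqrt\delta\,a$ and $A/A'=O(1/\delta)$; the latter gives $\mu(h',A')\le\mu(h,A)$. By~\eqref{eq:child}, children are indeed boxes, and for every affine $\psi$,
\begin{equation}\label{eq:extend}
\|\psi\|_{X'}\le5h'\quad\Longrightarrow\quad\|\psi\|_X\le h.
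\end{equation}
Hence every pair in $B'^+$ is in $B^+$, and every point near $B'$ is near $B$.

There are at most $3R^4$ generations. Thus all boxes satisfy $|\nabla\ell|\le2$ and
\begin{equation}\label{eq:global}
\rho_t\le\rho D^{O(1/R)},\qquad b^2\le hD^{1+O(1/R)}.
\end{equation}
A zoom gives either $h'\le\kappa^{-R^4}h$ or $h'=h_*$. So a line of descent contains $O(R)$ zooms.

\head{Stability of directions.} For $q\in P$, $u\in\RR^2$, and dyadic $1\le\bar A\le D^3$, we define sets $\D_t(q,u,\bar A)$ of multiples of $\pi/\bar A$. Let $\D_0(q,u,1)=\{0\}$, and let the other sets $\D_0$ be empty. Say that $(q,u)$ \emph{sees} a state $(X,h,\bar\ell)$ at time $t$ if
\[
x_q\in5X,\qquad\|\ell_{q,u}-\bar\ell\|_X\le200\theta,\qquad\omega\in\D_t(q,u,A).
\]
The set $\D_{t+1}(q,u,\bar A)$ consists of the multiples of $\pi/\bar A$ within $2L/\bar A$ of either
\begin{itemize}
\item a member of $\D_t(q,u,\bar A)$, or
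\item the direction $\omega'$ of an admissible $(\delta,z)$ with $x_q\in z+\frac12M_\delta(z)$, in a state seen by $(q,u)$ at time $t$.
\end{itemize}
There are $O(\log^3D)$ choices of $(a,A,h)$. Given these and $\omega$, only $O(1)$ states are seen. By Lemma~\ref{lem:potential}(d), each contributes $O(\log^2D)$ directions $\omega'$. The sets $\D_t$ increase with $t$, and by induction $\D=\D_{3R^4}$ satisfies
\begin{equation}\label{eq:few}
|\D(q,u,\bar A)|=\tO(1).
\end{equation}

\begin{lemma}\label{lem:stable}
Let $q$ be near a box $B$ of generation $t$, and let $\bar A\le A$ be dyadic. Then $[\omega]_{\bar A}\in\D_t(q,u,\bar A)$ for all $u\in\nabla\ell+\mu(h,\bar A)E(\bar A,\omega)$.
\end{lemma}
\begin{proof}
This is clear for roots. Assume it for $B$, and let $q$ be near a child $B'$, hence near $B$. Let $\bar A\le A'$ and $u\in\nabla\ell'+\mu(h',\bar A)E(\bar A,\omega')$. By~\eqref{eq:child}, $\nabla\ell'-\nabla\ell\in4\eta E(A,\omega)$.

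\emph{Case 1: $\bar A\le A$ and $|\omega'-\omega|\le L/\bar A$.} We have $\mu(h',\bar A)\le2\kappa^{-3}\mu(h,\bar A)$ and $E(\bar A,\omega')\subset(1+L)E(\bar A,\omega)$. So $u\in\nabla\ell+\mu(h,\bar A)E(\bar A,\omega)$, and $[\omega]_{\bar A}\in\D_t(q,u,\bar A)$ by induction. The first rule puts $[\omega']_{\bar A}$ into $\D_{t+1}(q,u,\bar A)$.

\emph{Case 2: otherwise.} Then $B'$ comes from a split of type (ii), and $\bar A>A/\kappa^{R+1}$. Therefore
\[
E(\bar A,\omega')\subset3\kappa^{R+1}E(A,\omega),\qquad\mu(h',\bar A)\le\kappa^{2-3R}\mu(h,A).
\]
Hence $u\in\nabla\ell+\mu(h,A)E(A,\omega)=\nabla\ell+\theta K^\circ$. By induction $\omega\in\D_t(q,u,A)$. Also $\|\ell_{q,u}-\ell\|_X\le106\theta$, so $(q,u)$ sees the state of $B$. Since $x_q\in5X'\subset z+\frac12M_\delta(z)$, the second rule applies.
\end{proof}

Call $(A,\omega)$ \emph{$\mu$-stable at $(q,u)$} if $[\omega]_{\bar A}\in\D(q,u',\bar A)$ for all dyadic $\bar A\le A$ and all $u'\in u+\mu E(\bar A,\omega)$. This always holds when $A=1$. A pair $(p,u)$ in $B^+$ has $u\in\nabla\ell+5\eta E(A,\omega)$. So Lemma~\ref{lem:stable} gives the following for all dyadic $\bar A\le A$:
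\begin{equation}\label{eq:stable}
\text{if $q$ is near $B$ and $(p,u)$ is in $B^+$, then $(\bar A,\omega)$ is $\tfrac12\mu(h,\bar A)$-stable at $(q,u)$.}
\end{equation}

\head{Points in thin slabs.}

\begin{lemma}\label{lem:slab}
For each $q\in P$ there is a set of \emph{anomalous} slopes, of area $\tO(1/\kappa)$, such that all other $u\in\BB$ have the following property. Let $h_*\le H'\le H\le w$ and $A\ge1$ be dyadic, with $wA\le D^2$. Let $(A,\omega)$ be $(H/w)$-stable at $(q,u)$, and let $Y=wT(A,\omega)$. Then
\[
N(q,u,x_q+Y,H')\le\kappa^3H'\left(\frac{N(q,u,x_q+11Y,3H)}{H}+e(H)\right).
\]
\end{lemma}
\begin{proof}
There are $\tO(1)$ choices of the dyadic parameters, so we may fix them. Translate $q$ to the origin. The points $p$ counted on the left with $|x_p|\le H'$ lie within distance $3H'$ of $q$, so they number $O(\kappa H'e(H))$. We group the others by the dyadic number $s\in(H',wA]$ with $s/2<|x_p|\le s$.

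\emph{Case 1: $s\le H$.} Only the $O(\kappa s\,e(H))$ points within distance $3s$ of $q$ can be counted. Each is counted for a set of slopes of area $O(H'/s)$. By Markov's inequality, at most $\kappa^2H'e(H)$ are counted, except for a set of slopes of area $O(1/\kappa)$.

\emph{Case 2: $s>H$.} Put $w_s=\min\{w,s\}$, $A_s=s/w_s$, and $\omega_s=[\omega]_{A_s}$. Let $Y_s=4w_sT(A_s,\omega_s)$ and $W=HY_s^\circ$. Then
\[
Y\cap s\BB\subset Y_s\subset11Y,\qquad\tfrac{H}{4s}\BB\subset W\subset\tfrac{H}{w_s}E(A_s,\omega).
\]
These sets $Y_s$ and $W$ depend on $\omega$ only through $\omega_s$. Let $G(\omega_s)$ be the set of $u\in\BB$ such that $\omega_s\in\D(q,u',A_s)$ for all $u'\in u+W$. A slope $u$ satisfying the stability hypothesis lies in $G(\omega_s)$, since either $w_s=w$ or $A_s=1$.

Let $N^*(u)$ count the points $p$ with $x_p\in Y_s$, $|x_p|>s/2$, and $|y_u(p)|\le H'$. Put
\[
\chi(u)=N^*(u)/N(q,u,Y_s,3H).
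\]
Consider any translate $u_0+W$. A point counted by $N^*$ somewhere on this translate is counted by $N(q,u_0,Y_s,2H)$, which is at most $N(q,u,Y_s,3H)$ for every $u\in u_0+W$. For such a point $p$, the affine function $u\mapsto y_u(p)$ varies by at least $H/4$ over the ellipse $u_0+W$. So $p$ is counted on an $O(H'/H)$ fraction of it. Hence the average of $\chi$ over $u_0+W$ is $O(H'/H)$.

Take a maximal set of points $u_0\in G(\omega_s)$ for which the sets $u_0+\frac12W$ are disjoint. The sets $u_0+W$ then cover $G(\omega_s)$. It follows that
\[
\int_{G(\omega_s)}\chi=O(H'/H)\cdot\operatorname{area}\{u\in2\BB:\omega_s\in\D(q,u,A_s)\}.
\]
By~\eqref{eq:few}, the sum over all values of $\omega_s$ is $\tO(H'/H)$. So, outside a set of area $\tO(1/\kappa)$, we have $\chi(u)\le\kappa H'/H$ whenever $u\in G(\omega_s)$.

Summing over the $O(\log D)$ values of $s$ proves the lemma.
\end{proof}

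For $u\in\BB$, let $P_u$ be the set of points for which $u$ is anomalous. A \emph{test set} for $u$ is a set
\[
S=\{q\in P: x_q\in5X,\ |y_u(q)-iH|\le2H\},
\]
where $X$ is the cell of a box, $H\in[h_*,D^2]$ is dyadic, $i\in\ZZ$, and the parameters of $X$ satisfy $\omega\in\D(q,u,A)$ for all $q\in S$. By~\eqref{eq:few}, each point lies in $\tO(1)$ test sets. A test set is \emph{spoiled} if at least half of its points belong to $P_u$.

Call $(p,u)$ \emph{good} if $p\notin P_u$ and $p$ lies in no spoiled test set for $u$. For each $u$, only $\tO(|P_u|)$ points are not good. Measure sets of pairs by the product of counting measure and area. Since $\int_\BB|P_u|\,du=\tO(|P|/\kappa)$, the good pairs have measure at least $|P|$.

\begin{lemma}\label{lem:count}
Let $B$ have generation $t$, and let $(p,u)$ be a good pair in $B^+$. Then
\[
N(p,u,5X,H)\le\rho_tH\nu\qquad\text{for all dyadic }H\in[h_*,32\theta].
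\]
\end{lemma}
\begin{proof}
For a root, apply Lemma~\ref{lem:slab} with $Y=2D_0\BB$ and thicknesses $H\le2D_0$. By~\eqref{eq:e}, the count is at most $3\kappa^3\rho H\le\rho_0H\nu$.

Assume the lemma for $B$, and let $(p,u)$ be a good pair in $B'^+$, hence in $B^+$. For a zoom, the claim follows from $5X'\subset5X$ and $\nu'=\nu/\kappa^2$.

Consider a split, and put $M=M_\delta(z)$. On $5X$ we have $|\ell_{p,u}-\bar\ell|\le10\theta$. So the measure $\sigma$ of the state of $B$ has mass at most $N(p,u,5X,32\theta)\le32\rho_t\theta\nu$. We have $|M|\ge|K'|$ and $\nu'=\nu\delta^2|K|/(\kappa^2|K'|)$. Hence Lemma~\ref{lem:potential}(b) and $K'\subset\sqrt\delta K$ give
\begin{equation}\label{eq:mass}
\sigma(z+\tfrac12M)=O(\kappa^2\rho_t\theta\nu'),\qquad\nu'\ge\nu/\lambda^2.
\end{equation}

Let $H\in[h_*,32\theta']$ be dyadic, and let $iH$ be a multiple of $H$ nearest to $y_u(p)$. The set $S$ defined by $X'$, $H$, and $i$ contains $p$ and all the points that we must count. Its points are near $B'$, so it is a test set by~\eqref{eq:stable}. As $(p,u)$ is good, $|S|\le2|S\setminus P_u|$.

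Put
\[
H_0=\theta/\kappa^2\ge4H,\qquad\bar A=\max\{1,A'/\lambda^{2R}\},\qquad Y=a'T(\bar A,\omega').
\]
We have $a/a'=\tO(\lambda)$. Also $\mu(h,A)\le\lambda\mu(h',A')$, because $h/h'$ and $A'/A$ are at most $\lambda\kappa$. Thus
\[
H_0/a'\le\lambda^2\mu(h',A')/\kappa\le1.
\]
If $\bar A>1$, this is at most $\frac12\mu(h',\bar A)$. So in either case $(\bar A,\omega')$ is $(H_0/a')$-stable at $(q,u)$ for every $q\in S$, by~\eqref{eq:stable}.

Choose a maximal set $S_0\subset S\setminus P_u$ such that $x_q-x_{q'}\notin Y$ for distinct $q,q'\in S_0$. Then $|S_0|=O(\lambda^{2R})$. The sets $x_q+11Y$, $q\in S_0$, have bounded overlap and lie in $16X'\subset z+\frac12M$. Every point counted by $N(q,u,x_q+11Y,3H_0)$ is within vertical distance $\theta$ of $\ell_{p,u}$, so it contributes to $\sigma$. By Lemma~\ref{lem:slab},
\[
|S|\le2\sum_{q\in S_0}N(q,u,x_q+Y,4H)
=O(\kappa^3H)\left(\frac{\sigma(z+\frac12M)}{H_0}+\lambda^{2R}e(H_0)\right).
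\]
Now use~\eqref{eq:mass} and the condition $e(H_0)\le\rho_t\nu/\Lambda$ for a split. We get $|S|=O(\kappa^7\rho_tH\nu')\le\rho_{t+1}H\nu'$.
\end{proof}

\head{Selecting the boxes.} Define the \emph{weight} of a box by
\[
\Phi(B)=\frac{\text{measure of the good pairs in }B}{h\nu}.
\]
Call a family of boxes \emph{convex} if, for any two distinct members $B_1,B_2$, the point of every pair in $B_2^+$ lies strictly above the plane of every pair in $B_1^+$.

\begin{lemma}\label{lem:step}
Let $B$ be a box that is not final, with $\Phi(B)>0$. If $B$ is split, it has a convex family of children of total weight at least $\Phi(B)/\kappa$. If $B$ is zoomed, it has a child of weight at least $\Phi(B)/(\kappa^2\Lambda)$.
\end{lemma}
\begin{proof}
\emph{Split.} Choose uniformly at random a dyadic $\delta\in[1/\lambda,1]$ and a class of $Z_\delta$. For each admissible $z$ in the class, choose one of the $\tO(1)$ eligible cells $X'$ at random. Choose one affine function $\psi$, common to all $z$, uniformly subject to $\|\psi\|_X\le3h$. This defines a family of children $B_z=(X'_z,\ell'_z,h')$.

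The family is convex. Indeed, let $(p,u)$ be in $B_z^+$, and let $q$ be the point of a pair in $B_{z'}^+$. Then
\[
y_q\ge\ell'_{z'}(x_q)-25h',\qquad
\ell_{p,u}(x_q)\le\ell'_z(x_q)+\tO(h')\big(1+\|x_q-z\|_{M_\delta(z)}\big).
\]
Since $\ell'_{z'}-\ell'_z=h(\ell_{z'}-\ell_z)$ and $h'=\delta h/\kappa$, Lemma~\ref{lem:potential}(d) gives $y_q>\ell_{p,u}(x_q)$.

Let $(p,u)$ be a good pair in $B$. By Lemma~\ref{lem:admissible}, with probability at least $1/\tO(1)$ we choose a cell $X'$ containing $x_p$. The pair is then in that child exactly when $\psi$ is within $h'$ of $\ell_{p,u}-\ell-h\ell_z$ in $\|\cdot\|_{X'}$. By~\eqref{eq:extend}, all such $\psi$ satisfy $\|\psi\|_X\le3h$. The volume of $\{\psi:\|\psi\|_X\le h\}$ is an absolute constant times $h^3/|K|=h\nu$. So the conditional probability is $h'\nu'/(27h\nu)$. Integrating over the good pairs shows that the expected total weight is at least $\Phi(B)/\tO(1)$.

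\emph{Zoom.} Fix a good pair in $B$. Consider the grid cubes of side $r$ that contain the point of some pair in $B$. They lie over $5X$ and within vertical distance $8\max\{h,r\}$ of the plane of the fixed pair. By Lemma~\ref{lem:count} and the choice of $r$, their number is $O(\Lambda\max\{h,r\}/r)$. The projection of each cube is covered by $O(1)$ cells of shape $\zeta K$, since $\zeta a\ge r$.

Fix a cube and such a cell $X'$. Consider the pairs $(q,u)$ in $B$ with $q$ in the cube and $x_q\in X'$. The functions $\ell_{q,u}-\ell$ have gradients in $hK^\circ=\kappa h'K'^\circ$. Their values at the center of $X'$ lie in an interval of length $O(\min\{h,r\}+\kappa h')$, and $h'\le\min\{h,r\}$. So a maximal $h'$-separated family of these planes, in $\|\cdot\|_{X'}$, has $O(\kappa^3\min\{h,r\}/h')$ members. Each member defines a child.

Altogether, $O(\kappa^3\Lambda h/h')$ children contain all the pairs in $B$. As $\nu'=\nu/\kappa^2$, one of them has weight at least $\Phi(B)/O(\kappa\Lambda)$.
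\end{proof}

\begin{lemma}\label{lem:final}
Every final box satisfies $\Phi(B)\le D^{O(1/R)}/h_*$.
\end{lemma}
\begin{proof}
Write $\alpha\lesssim\beta$ for $\alpha\le D^{O(1/R)}\beta$. We may assume that there is a good pair $(p,u)$ in $B$. Put $N=N(p,u,X,2h)$. At most $N$ points occur in pairs in $B$, each with a set of slopes of area $O(\nu)$. Hence $\Phi(B)=O(N/h)$, and it suffices to show that $N\lesssim1$.

Recall that $b=aA$ and $h\lesssim h_*\le1$. Lemma~\ref{lem:count} and~\eqref{eq:global} give
\begin{equation}\label{eq:N1}
N\lesssim\rho h^3/(ab).
\end{equation}
For a second bound, put $w=2\max\{a,1\}$ and $\bar A=\max\{1,2b/w\}\le A$. Then $Y=wT(\bar A,\omega)$ contains $2K$. By~\eqref{eq:stable}, Lemma~\ref{lem:slab} applies at $(p,u)$ with $H=\frac12\mu(h,A)w$ and $H'=2h$. Since $P$ is $1$-separated,
\[
N(p,u,x_p+11Y,3H)=O(w^2\bar A\max\{1,H\}).
\]
Using $1/H\lesssim1$ and~\eqref{eq:e}, we obtain
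\begin{equation}\label{eq:N2}
N\lesssim1+h\max\{a,1\}\max\{b,1\}.
\end{equation}

If $b\le1$, we are done. If $a\ge1$, then \eqref{eq:N1} and~\eqref{eq:N2} give
\[
N\lesssim1+\min\{hab,\ \rho h^3/(ab)\}\le1+\sqrt{\rho h^4}\lesssim1,
\]
because $h_*\le\rho^{-1/4}$. Finally, let $a<1<b$. Then $N\lesssim1+hb$. Moreover, $N\lesssim\rho h^2/b$ since $h\le a$, and $b^2\lesssim Dh$ by~\eqref{eq:global}. Therefore
\[
N\lesssim1+\min\big\{\sqrt{\rho h^3},\ \sqrt{Dh^3}\big\}\lesssim1,
\]
because $h_*\le\max\{\rho^{-1/3},D^{-1/3}\}$.
\end{proof}

\head{Proof of Theorem~\ref{thm:space}.}
The planes of all pairs have norm $O(D_0)$ over $D_0\BB$. A maximal $\eta D_0$-separated family of them thus defines $O(\eta^{-3})$ roots that together contain all pairs. One of these roots has weight $\Omega(|P|/D_0)=\Omega(\rho)$.

Start with this root. Apply Lemma~\ref{lem:step} repeatedly, discarding boxes of weight zero, until all boxes are final. The family stays convex, since every pair in $B'^+$ is in $B^+$. A line of descent has at most $3R^4$ splits and $O(R)$ zooms. So the total weight at the end is at least
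\[
\Omega(\rho)\,\kappa^{-3R^4}(\kappa^2\Lambda)^{-O(R)}=\rho D^{-O(1/R)}.
\]
By Lemma~\ref{lem:final}, there are at least $\rho h_*D^{-O(1/R)}$ boxes. Choose a pair in each. Every chosen point lies on its own plane and strictly above all the other chosen planes. These points are therefore distinct and in convex position, which proves~\eqref{eq:goal}. \hfill$\square$

\section{Upper bound: Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

In this section constants may depend on $d$. Every point $q$ of a set $Q$ in convex position has a \emph{normal}: a unit vector $u_q$ with $u_q\cdot(q-p)>0$ for all $p\in Q\setminus\{q\}$. For an integer $k\ge1$, let
\[
v_i=(1,\,i/k,\,\dots,\,(i/k)^{d-1}),\qquad i\in[k].
\]

\begin{lemma}\label{lem:patch}
Let $\beta=ck^{1-d}$, for a small constant $c>0$. The unit sphere can be partitioned into $O(k^{(d-1)^2})$ patches with the following property. On each patch, for all but at most $d-1$ \emph{exceptional} indices $i$, the product $u\cdot v_i$ has constant sign and absolute value at least $\beta$.
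\end{lemma}
\begin{proof}
Regard $u$ as the coefficient vector of a polynomial of degree less than $d$. If $|u\cdot v_i|<2\beta$ for $d$ indices, Lagrange interpolation gives $|u|=O(\beta k^{d-1})<1$. So it suffices to take patches of diameter at most $\beta/\sqrt d$.
\end{proof}

We first show that general position costs only a polylogarithmic factor.

\begin{lemma}\label{lem:perturb}
Every set $P$ of $n\ge2$ points in $\RR^d$ has an arbitrarily small perturbation $P'$ in general position with $g(P')=O(\log^{d^2}n)\cdot g(P)$.
\end{lemma}
\begin{proof}
Let $k=\lceil\log n\rceil$, and give the points distinct strings $a(p)\in\{0,1\}^k$. For small $\eps>0$, put
\[
p'=p+\sum_{i=1}^k\eps^ia_i(p)v_i+\eps^{k+1}w_p,
\]
where the vectors $w_p$ have length at most $1$ and are chosen to ensure general position.

Consider a subset of $P'$ in convex position. Divide it into $O(k^{(d-1)^2})$ parts, according to the patch of the normal and the digits at the exceptional indices of that patch. Let $Q\subset P$ correspond to one part. It suffices to show that $|Q|\le(k+1)^dg(P)$. At a nonexceptional index $i$, call the digit $1$ \emph{high} if $u\cdot v_i>0$ on the patch, and call $0$ high otherwise.

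Let $Y\subset Q$ with $|Y|\ge2$, and let $i(Y)$ be the first index at which the strings of $Y$ are not all equal. This index is not exceptional. We claim that every $q\in Y$ in the relative interior of $\conv Y$ has the high digit at $i=i(Y)$. Write $q=\sum_{p\in Y}\alpha_pp$ as a convex combination with all $\alpha_p\ge\alpha>0$. There are finitely many pairs $(Y,q)$, so $\alpha$ can be chosen to depend only on $P$. If $u$ is the normal of $q'$, then
\[
0<\sum_{p\in Y}\alpha_p\,u\cdot(q'-p')=\eps^i(u\cdot v_i)\sum_{p\in Y}\alpha_p\big(a_i(q)-a_i(p)\big)+O(\eps^{i+1}).
\]
If the digit of $q$ were not high, the main term would be at most $-\alpha\beta\eps^i$. This is impossible for small $\eps$, and the claim follows.

We now label each $q\in Q$. Put $Q_0=Q$, and let $F_t$ be the face of $\conv Q_t$ that has $q$ in its relative interior. If $F_t=\{q\}$, stop. Otherwise let $Q_{t+1}$ consist of the points of $Q_t$ in the relative interior of $F_t$. By the claim, $i(Q_t\cap F_t)$ strictly increases with $t$, so at most $k$ of these faces have positive dimension. The label of $q$ is the nonincreasing sequence of the dimensions of the faces $F_t$. There are at most $(k+1)^d$ labels.

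Points with the same label are in convex position. Indeed, suppose that $q$ is a convex combination, with positive weights, of other points with its label. If these points share the set $Q_t$ with $q$, then they lie in the face $F_t$. Their own faces have the same dimension, so they equal $F_t$. By induction they share all faces with $q$, including the last face $\{q\}$, a contradiction.
\end{proof}

The next lemma is the main construction. It arranges $b^k$ small grids so that a set in convex position meets very few of them.

\begin{lemma}\label{lem:blind}
Let $j\in[d]$ and let $k,b,M\ge1$ be integers. There is a set $P\subset\RR^d$ with
\[
|P|=b^kM^j,\qquad\Delta(P)=O_k(b^{k+1}M),\qquad g(P)=O_k\big(b^{d-1}M^{j(j-1)/(j+1)}\big).
\]
\end{lemma}
\begin{proof}
Let $\Gamma=4\sqrt d\,b/\beta$, and regard $[M]^j$ as a subset of $\RR^d$. Let $P$ be the union of the grids
\[
[M]^j+M\sum_{i=1}^ka_i\Gamma^iv_i,\qquad a\in\{0,\dots,b-1\}^k.
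\]
Suppose that $p$ and $q$ belong to different grids, and let $i$ be the largest index at which their strings differ. Then
\begin{equation}\label{eq:blind}
p-q=s(v_i+\xi),\qquad\text{where }|s|\ge M\Gamma^i\text{ and }|\xi|\le2\sqrt d\,b/\Gamma=\beta/2.
\end{equation}
So $P$ is $1$-separated and has the stated size and spread.

Let $p,q$ be points of a subset in convex position that lie in different grids and have normals in the same patch. We have $u_p\cdot(p-q)>0>u_q\cdot(p-q)$. By~\eqref{eq:blind}, the index $i$ must be exceptional for the patch. Hence the grid of a point with normal in a given patch is determined by its digits at the exceptional indices. The subset therefore meets $O_k(b^{d-1})$ grids in all, and~\eqref{eq:grid} bounds the number of its points in each.
\end{proof}

\head{Proof of Theorem~\ref{thm:upper}.}
Fix $\tau'\in(1/d,\tau)$ and an integer $k>1/(\tau-\tau')$. We construct a set of at least $n$ points with spread $O_k(n^{\tau'+1/k})$.

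Suppose $\tau'>1/j$, so that $j\ge2$. Apply Lemma~\ref{lem:blind} with
\[
M=\lceil n^{(1-\tau')/(j-1)}\rceil,\qquad b=\lceil(n/M^j)^{1/k}\rceil.
\]
Here $n/M^j\to\infty$, so $b^kM=O_k(n^{\tau'})$ and $b=O(n^{1/k})$. The resulting set satisfies
\[
g(P)=O_k\big(n^{\frac j{j+1}(1-\tau')+\frac{d-1}k}\big).
\]

Suppose $\tau'\le1/j$. Let $M=\lceil n^{\tau'}\rceil$, and take $\lceil n/M^j\rceil$ disjoint translates of $[M]^j$ inside $[M]^d$. By~\eqref{eq:grid}, their union satisfies
\[
g(P)=O\big(nM^{-2j/(j+1)}\big)=O\big(n^{1-\frac{2j}{j+1}\tau'}\big).
\]

In both cases keep exactly $n$ points and apply Lemma~\ref{lem:perturb}. For large $n$ the spread is at most $n^\tau$. Hence $\gamma_d(n,\tau)\le n^{e_j(\tau')+(d-1)/k+o(1)}$. Letting $\tau'\to\tau$ and $k\to\infty$ completes the proof. \hfill$\square$

\section{Concluding remarks}\label{sec:conclusion}

Theorem~\ref{thm:main} settles the exponent of $\gamma_d(n,\tau)$ for $d\le3$. Two questions about the lower-order factors remain.
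\begin{enumerate}
\item Is $\gamma_2(n,\tau)=O(n^{2(1-\tau)/3})$ for $\frac12<\tau<1$, or is an unbounded extra factor necessary?
\item Can the factor $D^{-\eps}$ in Theorem~\ref{thm:space} be replaced by a constant, as is the case for $D=O(n^{1/3})$ by~\cite{DT22,BD25}?
\end{enumerate}

For $d\ge4$ we have proved only the upper bound. Lemmas~\ref{lem:admissible} and~\ref{lem:stable} rely on the fact that an ellipse has a single aspect ratio and a single direction, and we do not know their analogues for ellipsoids. We expect the constructions to be optimal nonetheless.

\begin{conjecture}
For every $d\ge4$ and $1/d<\tau\le1$, we have $\gamma_d(n,\tau)=n^{\min_{j\in[d]}e_j(\tau)+o(1)}$.
\end{conjecture}

\end{document}
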